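\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}

\begin{document}
\title[Completeness below the golden ratio]{On the completeness of nearly geometric sequences below the golden ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be the golden ratio. Graham conjectured that for $t>0$ and $1<\al<\varphi$ every large integer is a sum of distinct terms of the sequence $\lfloor t\al^n\rfloor$. We solve the completeness problem for Lebesgue almost every $\al\in(1,\varphi)$: for such $\al$ and \emph{every} $t>0$, an integer sequence $a_n=t\al^n+O(1)$ is complete if and only if there is no congruence obstruction. In particular, for each $t>0$ Graham's conjecture holds for almost every $\al\in(1,\varphi)$. The bound $\varphi$ is sharp, and some exceptional ratios are necessary. We also prove that for almost every $\al\in(1,\varphi)$ the gaps between sums of distinct powers of $\al$ tend to zero at a polynomial rate. This answers a question of Erd\H{o}s, Jo\'o and Komornik (1990) up to a null set. The proofs combine a binary branching argument with Bourgain's projection theorem.
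\end{abstract}
\maketitle

\section{Introduction}
For a finite or infinite sequence $(a_n)$ of nonnegative integers, let $\Sigma(a_n)$ be the set of all finite sums of terms with distinct indices. The sequence is \emph{complete} if $\Sigma(a_n)$ contains all large integers, and \emph{strongly complete} if every tail is complete. Cassels' criterion \cite{Cassels} deals with many slowly growing sequences. It does not apply to sequences of exponential growth, for which even the simplest examples are poorly understood.

Erd\H{o}s suggested that $(\lfloor t\al^n\rfloor)$ is complete for all $t>0$ and $1<\al<2$. Graham \cite{Graham} disproved this and determined the complete sequences with $t<1$. He later conjectured a positive answer to the second part of the following question, see \cite{EG}. It is Problem 349 in Bloom's list of Erd\H{o}s problems. We write $\varphi=(1+\sqrt5)/2$.

\begin{question}\label{q:graham}
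For which $t>0$ and $\al\in(1,\varphi)$ is $(\lfloor t\al^n\rfloor)$ complete? Is it complete for all such pairs?
\end{question}

There is a real counterpart, due to Erd\H{o}s, Jo\'o and Komornik \cite{EJK}. Let $0=x_0<x_1<x_2<\cdots$ be the finite sums of distinct powers $1,\al,\al^2,\ldots$.

\begin{question}\label{q:ejk}
For which $\al\in(1,2)$ does $x_{k+1}-x_k$ tend to $0$?
\end{question}

The gaps do not tend to $0$ if $\al>\varphi$ \cite{EJK}. They do if $\al\le 2^{1/3}$, by Erd\H{o}s and Komornik \cite{EK} and Akiyama and Komornik \cite{AK}. Feng \cite{Feng} proved the same for all $\al<\sqrt2$ such that $\al^2$ is not a Pisot number.

On Question \ref{q:graham}, van Doorn \cite{vD} finished the complementary case $\al\ge\varphi$ and obtained completeness in certain regions below $\varphi$. Fan \cite{Fan}, building on Bergelson and Simmons \cite{BS}, gave a criterion that allows a bounded number of terms in each dyadic interval. Geneson \cite{Gen}, using work of Dubickas (cf.\ \cite{Dub}), found a Salem number $\al<\varphi$ and a $t$ for which all terms are even. So congruences must enter any answer. The three preprints \cite{vD,Fan,Gen} are quoted from memory, and no proof below uses them.

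The methods of \cite{AK,BS,EK,Fan,Feng} divide the sequence into several parts, two of which have subset sums with bounded gaps. This requires $\al\le\sqrt2$. In this paper we answer both questions for almost every $\al$ in the whole interval $(1,\varphi)$. Throughout, ``almost every'' and $|\cdot|$ (for sets) refer to Lebesgue measure, $\#A$ is the cardinality of $A$, and $\|x\|$ is the distance from $x$ to $\Z$.

\begin{theorem}\label{thm:complete}
There is a null set $E\subset(1,\varphi)$ with the following property. Let $\al\in(1,\varphi)\setminus E$, let $t>0$, and let $(a_n)_{n\ge0}$ be nonnegative integers with $a_n=t\al^n+O(1)$.
\begin{enumerate}[{\rm(i)}]
\item The sequence is complete if and only if $\Sigma(a_n)$ meets every residue class modulo every positive integer.
\item The sequence is strongly complete if and only if no prime divides all but finitely many of its terms.
\end{enumerate}
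\end{theorem}

\begin{corollary}\label{cor:graham}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item For every $t>0$, the sequence $(\lfloor t\al^n\rfloor)$ is strongly complete for almost every $\al\in(1,\varphi)$.
\item For every $\al\in(1,\varphi)\setminus E$, it is strongly complete for almost every $t>0$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:sharp}
\begin{enumerate}[{\rm(a)}]
\item The criterion fails for every $\al>\varphi$. Indeed, for large $t$ the terms $a_n=\lfloor t\al^n\rfloor$ satisfy $a_0\ge2$ and $a_{n+2}\ge a_{n+1}+a_n$. Then $1+a_2+a_4+\cdots+a_{2k}$ lies strictly between $a_0+\cdots+a_{2k-1}$ and $a_{2k+1}$. Any representation of it must use $a_{2k}$, so by induction there is none. On the other hand, almost every $t$ is free of congruence obstructions.

\item The set $E$ cannot be empty. Let $\al^3=\al+1$, $a_0=a_1=a_2=1$ and $a_{n+3}=a_{n+1}+a_n$. Then $a_n=t\al^n+o(1)$ for some $t>0$, and no prime divides three consecutive terms. But $\sum\|\al a_n\|<\infty$, so all subset sums $x$ of some tail satisfy $\|\al x\|<1/4$.

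\item Our answer is metric in $\al$. The proof does not show that any particular ratio, such as $3/2$, lies outside $E$.
\end{enumerate}
\end{remark}

Our second result concerns Question \ref{q:ejk}. An expansion $y=\sum_{i\ge1}w_i\al^{-i}$ with $w_i\in\{0,1\}$ is \emph{universal} if $(w_i)$ contains every finite binary word.

\begin{theorem}\label{thm:gaps}
For almost every $\al\in(1,\varphi)$ the following hold.
\begin{enumerate}[{\rm(i)}]
\item There is $\ep>0$ such that $x_{k+1}-x_k=O(x_k^{-\ep})$ as $k\to\infty$.
\item Every $y\in(0,1/(\al-1))$ has a universal expansion.
\end{enumerate}
\end{theorem}

Together with \cite{EJK}, this shows that the set in Question \ref{q:ejk} equals $(1,\varphi)$ up to a null set.

Our starting point is the double covering argument of Jiang, Kong, Li and Wang \cite{JKLW}. They show that a value covered by one basic rectangle of a Cantor dust is covered by two smaller ones, and they iterate this to grow a binary tree of points on a circle. For expansions in a base below $\varphi$, branching of this kind goes back to \cite{EJK}. Here we choose the two branches so that they move at different speeds when $\al$ varies. A point is badly approximated only if all branches of its tree are. Hence a set of bad pairs (ratio, point) has small projections in many directions, and Bourgain's projection theorem \cite{Bourgain,He} makes it smaller at each doubling of the depth, until nothing is left.

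Two other ideas are borrowed. Varying a parameter to decouple the descendants of a point is in the spirit of Moreira and Yoccoz \cite{MY}. Our initial estimate sets aside a sparse subsequence with Fourier decay, as in Shmerkin \cite{Shmerkin}.

We construct the tree in Section \ref{sec:tree}. Section \ref{sec:most} produces long progressions of subset sums near most points. In Section \ref{sec:every} we pass from most points to all points and obtain Theorem \ref{thm:gaps}. Theorem \ref{thm:complete} and its corollary are proved in Section \ref{sec:complete}, and Section \ref{sec:question} collects open questions.

\section{Double covering and slopes}\label{sec:tree}

For $\al\in(1,\varphi)$ put $M=M_\al=1/(\al-1)$ and $T_d(y)=\al y-d$, where $d\in\{0,1\}$. Given $y\in\R$ and a word $w=w_1\ldots w_n\in\{0,1\}^n$, let $y_0=y$ and $y_k=T_{w_k}(y_{k-1})$. The \emph{remainder} and the \emph{slope} of $w$ are
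\[
R_w(\al,y):=y_n=\al^ny-\sum_{i=1}^nw_i\al^{n-i},\qquad
s_w(\al,y):=\sum_{k=0}^{n-1}\al^{-k-1}y_k .
\]
For a word $w$ of length $n$ and any word $w'$ we have
\begin{equation}\label{eq:slope}
\partial_\al R_w=\al^ns_w,\qquad
s_{ww'}(\al,y)=s_w(\al,y)+\al^{-n}s_{w'}\big(\al,R_w(\al,y)\big).
\end{equation}

Since $\al^2<\al+1$, we have $\al<M$ and $\al(M-1)>1$. Also $M>\varphi$, which gives $(2-M)M<2/3$. Fix $\al_*\in(1,\varphi)$. Take a small $\eta>0$, put $L=M_{\al_*}-\eta$, and take a compact interval $U\subset(1,\varphi)$ with $\al_*$ in its interior, so that for all $\al\in U$
\begin{equation}\label{eq:U}
\begin{gathered}
\al(1+\eta)<L,\qquad \al(L-1)>1+\eta,\\
L\le M-3\eta/4,\qquad (2+\eta-L)M<2/3 .
\end{gathered}
\end{equation}
Countably many such intervals cover $(1,\varphi)$, so it is enough to prove our theorems for almost every $\al\in U$. From now on all ratios belong to $U$. Constants $C$ and implied constants may depend on $U$, $\eta$ and $L$.

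Let $I_0=[\eta,L]$. A digit $d$ is \emph{allowed} at $y$ if $T_d(y)\in I_0$. The points with an allowed digit form the interval $[\eta/\al,(L+1)/\al]$, whose interior contains $I_0$. So we can fix $\eta'\in(0,\eta/4]$ such that, for all $\al\in U$, every point of
\[
I:=[\eta-\eta',L+\eta']\subset[\eta/2,M-\eta/2]
\]
has an allowed digit. A word of length $n$ is \emph{admissible} for $(\al,y)$ if $y_1,\ldots,y_n\in I_0$. Every admissible word can be prolonged. For $y\in I$ its slope lies in $[0,M^2]$.

\begin{lemma}\label{lem:two}
There are $k_0\in\N$ and $c_0>0$ such that for all $\al\in U$, $y\in I$ and $\ell\ge k_0+2$, there exist two admissible words $w,w'$ of length $\ell$ with $s_{w'}-s_w\ge c_0$.
\end{lemma}
\begin{proof}
For $z\in I_0$ we have $T_1(z)<z<T_0(z)$. Thus $0$ is allowed at $z$ exactly when $\al z\le L$, and $1$ is allowed exactly when $\al z\ge1+\eta$. We call $z$ a \emph{double covering point} if both digits are allowed.

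First, we reach such a point. After one step from $y$ we are at some $z\in I_0$. If $\al z<1+\eta$, then $\al T_0(z)<L$ by \eqref{eq:U}. Since $z\ge\eta$, a bounded number of zeros leads to a double covering point. If $\al z>L$, then $\al T_1(z)>1+\eta$. Since $M-T_1(z)=\al(M-z)$ and $M-z\ge3\eta/4$, a bounded number of ones does the same. So an admissible word of some length $k\le k_0$ leads to a double covering point.

Next, we prolong this word in two ways. In $w$ we use the digit $1$ whenever it is allowed, and in $w'$ we use $0$ whenever it is allowed. Let $(y_j)$ and $(y_j')$ be the two orbits, and let $\Delta_j=y_j'-y_j$. Then
\[
\Delta_j=0\ \ (j\le k),\qquad \Delta_{k+1}=1,\qquad \Delta_j=\al\Delta_{j-1}+w_j-w_j' .
\]
Let $j>k$. If $w_j=0$, then $y_j<1+\eta$. This bound persists at all later times, because the digit $1$ decreases the remainder. Likewise, if $w_j'=1$, then $y_i'>L-1$ for all $i\ge j$.

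Let $j_0\le\infty$ be the first index $j>k$ with $w_j=0$ and $w_j'=1$. Then $\Delta_j\ge1$ for $k<j<j_0$, and $\Delta_j>L-2-\eta$ for $j\ge j_0$. As $\sum_{i\ge1}\al^{-i}=M$, we obtain from \eqref{eq:U} that
\[
s_{w'}-s_w=\sum_{j=0}^{\ell-1}\al^{-j-1}\Delta_j
\ge\al^{-k-2}\big(1-M\max\{0,2+\eta-L\}\big)\ge\frac{2^{-k_0-2}}3 .\qedhere
\]
\end{proof}

Fix $\ell\ge k_0+2$ such that $\al^{-\ell}M^2\le c_0/2$ for all $\al\in U$.

\begin{proposition}\label{prop:tree}
For $\al\in U$, $y\in I$ and $n\in\N$ there is a set $W=W_n(\al,y)$ of $2^{\lfloor n/\ell\rfloor}$ admissible words of length $n$ such that
\begin{enumerate}[{\rm(i)}]
\item $|s_w-s_{w'}|\ge c_0\al^{-n}/2$ for distinct $w,w'\in W$;
\item $\#\{w\in W:s_w\in J\}\le C|J|^{1/\ell}\,\#W$ for every interval $J$ with $|J|\ge\al^{-n}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:two} at $y$, then at each of the two remainders, and so on for $\lfloor n/\ell\rfloor$ rounds. Prolong each resulting word admissibly, in one way, to length $n$. If two of these words share exactly $i$ initial blocks of length $\ell$, then \eqref{eq:slope} gives
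\[
|s_w-s_{w'}|\ge\al^{-i\ell}(c_0-\al^{-\ell}M^2)\ge c_0\al^{-i\ell}/2 .
\]
This proves (i).

If at most one slope lies in $J$, the proportion in (ii) is at most $2^{1-n/\ell}\le2|J|^{1/\ell}$. Otherwise, let $i$ be the number of initial blocks common to all words with slope in $J$. Then $|J|\ge c_02^{-i\ell}/2$, and the proportion is at most $2^{-i}\le(2|J|/c_0)^{1/\ell}$.
\end{proof}

The slopes govern how the remainders move with the parameters.

\begin{lemma}\label{lem:move}
Let $w\in\{0,1\}^n$ and $\de=\al^{-n}$, and suppose that $|R_w(\al,y)|\le M+2$. Then $|s_w(\al,y)|\le C$, and for $|u|,|v|\le1$ we have
\[
R_w(\al+u\de,y+v\de)=R_w(\al,y)+v+us_w(\al,y)+O\big(n\de(|u|+|v|)\big).
\]
\end{lemma}
\begin{proof}
The maps $T_d^{-1}$ send $[-M-2,M+2]$ into itself. So $|y_k|\le M+2$ for all $k\le n$, which bounds $s_w$. Put $\al'=\al+u\de$, and let $(y_k')$ be the orbit of $y+v\de$ for the ratio $\al'$. From $y_{k+1}'-y_{k+1}=\al'(y_k'-y_k)+u\de y_k$ we get
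\[
y_n'-y_n=v\de(\al')^n+u\de\sum_{k=0}^{n-1}(\al')^{n-1-k}y_k .
\]
Since $n\de$ is bounded, $(\al'/\al)^j=1+O(n\de)$ for $0\le j\le n$. The lemma follows.
\end{proof}

\section{Progressions near most points}\label{sec:most}

We begin with the classical estimate of Erd\H{o}s \cite{Erdos} and Kahane \cite{Kahane}, whose short proof we recall.

\begin{lemma}\label{lem:EK}
Let $1<\beta_1<\beta_2$. There are $\rho,\kappa\in(0,1/2)$ such that for almost every $\beta\in[\beta_1,\beta_2]$, all $m\ge m_0(\beta)$ and all $\xi\in[1,\beta]$,
\[
\#\{0\le i\le m:\|\xi\beta^i\|>\rho\}>\kappa m .
\]
\end{lemma}
\begin{proof}
Constants in this proof depend on $\beta_1,\beta_2$. Let $b_i$ be an integer nearest to $\xi\beta^i$. Expanding $b_ib_{i+2}-b_{i+1}^2$ gives
\[
|b_{i+2}-b_{i+1}^2/b_i|\le C\max_{j=0,1,2}\|\xi\beta^{i+j}\| .
\]
Choose $\rho$ with $C\rho<1/2$. Then $b_i$ and $b_{i+1}$ leave $O(1)$ choices for $b_{i+2}$, and at most one if the maximum is at most $\rho$.

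For small $\kappa$, the pairs $(\beta,\xi)$ violating the inequality therefore produce at most
\[
C^{3\kappa m+1}\sum_{j\le\kappa m}\binom{m+1}{j}=O(\beta_1^{m/2})
\]
sequences $(b_0,\ldots,b_m)$. Since $\beta=b_m/b_{m-1}+O(\beta_1^{-m})$, these $\beta$ lie in a set of measure $O(\beta_1^{-m/2})$. Now apply the Borel--Cantelli lemma.
\end{proof}

\begin{proposition}\label{prop:AP}
Let $H\in\N$. There are $q\in\N$ and $\gamma\in(0,1)$ such that the following holds for almost every $\al\in U$ and all $n\ge n_0(\al,H)$. Suppose that $1\le t\le\al^{\gamma n}$, and that $a_0,\ldots,a_{n-1}$ are nonnegative integers with $|a_j-t\al^j|\le H$. Then for every $y\in I$ outside a set of measure at most $\al^{-\gamma n}$, there is a residue class modulo $q$ whose members within distance $\al^{2\gamma n}$ of $t\al^ny$ all belong to $\Sigma(a_0,\ldots,a_{n-1})$.
\end{proposition}
\begin{proof}
Here constants may also depend on $H$. Since $M>1+1/\al$, we can fix $p\in\N$ such that for all $\al\in U$
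\begin{equation}\label{eq:p}
M-\frac{\al^{-1}}{1-\al^{-p}}\ge1\quad\text{and}\quad\frac1{\al^p-1}\le\frac\eta4 .
\end{equation}
Let $\mathcal R=\{0\le j<n:j\equiv n\pmod p\}$, and let $A$ be the set of subset sums of the terms $a_j$ with $j\notin\mathcal R$. Let $S$ be the sum of $a_j$ over a uniformly random subset of $\mathcal R$. For $x\in\Z$ put
\[
F(x)=\mathbb P(x-S\in A).
\]
If $F(x)>0$, then $x\in\Sigma(a_0,\ldots,a_{n-1})$.

First, we show that $F$ is not too small somewhere near $t\al^ny$. By \eqref{eq:p},
\[
\sum_{i<j,\ i\notin\mathcal R}\al^i\ge M(\al^j-1)-\frac{\al^{j-1}}{1-\al^{-p}}\ge\al^j-M .
\]
Adding the powers $\al^j$ with $j\notin\mathcal R$ one at a time, we see that the gaps between their subset sums are at most $M$. Also $\sum_{j\in\mathcal R}\al^j\le\eta\al^n/4$. Hence, for large $n$, every point of $[0,(M-\eta/2)t\al^n]$ is within $G:=Mt+Hn$ of $A$, and $0\le S\le\eta t\al^n/2$. So for each $y\in I$ the point $t\al^ny-S$ is always within $G$ of $A$. It follows that
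\begin{equation}\label{eq:mass}
\sum_{x\in\Z,\ |x-t\al^ny|\le G}F(x)\ge1\qquad(y\in I).
\end{equation}

Next, we estimate $\Phi(\omega)=|\mathbb E\,e^{2\pi i\omega S}|=\prod_{j\in\mathcal R}|\cos\pi\omega a_j|$. Take $\rho,\kappa$ from Lemma \ref{lem:EK} for the interval $\{\al^p:\al\in U\}$, and assume that $\beta=\al^p$ satisfies its conclusion. Put $Q=\lceil2H/\rho\rceil$ and $q=Q!$, and suppose that $\gamma\le\kappa/12$.

Let $\|q\omega\|\ge\al^{-n/2}$. By Dirichlet's theorem there is $1\le q'\le Q$ with $\omega':=\|q'\omega\|\le1/Q$. As $q'$ divides $q$, we have $\omega'\ge\al^{-n/2}/q$. The numbers $\omega't\al^j$ with $j\in\mathcal R$ can be written as $\xi\beta^i$ with $i_0\le i\le m$, where $\xi\in[1,\beta)$ and $m=i_0+\lfloor n/p\rfloor-1$. The bounds on $\omega'$ and $t$ give
\[
-\frac n{2p}-C\le i_0\le\frac{\gamma n}p+1 .
\]
In particular $m\ge n/(3p)$ for large $n$. We apply Lemma \ref{lem:EK} and discard the indices $i<i_0$. This leaves at least $\kappa n/(6p)$ indices $j\in\mathcal R$ with $\|\omega't\al^j\|>\rho$. For each of them,
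\[
Q\|\omega a_j\|\ge\|q'\omega a_j\|=\|\omega'a_j\|\ge\rho-H\omega'\ge\rho/2 .
\]
Thus there is $c\in(0,1/4]$, independent of $\al$ and $\gamma$, such that
\begin{equation}\label{eq:decay}
\Phi(\omega)\le\al^{-cn}\quad\text{whenever}\quad\|q\omega\|\ge\al^{-n/2}.
\end{equation}

Finally, take $\gamma=\min\{\kappa/12,c/4\}$ and $D=2\al^{2\gamma n}$. Let $h\in q\Z$ with $|h|\le D$. If $\|q\omega\|<\al^{-n/2}$, then $|1-e^{2\pi ih\omega}|\le2\pi D\al^{-n/2}\le\al^{-cn}$ for large $n$. Together with \eqref{eq:decay} and Parseval's identity, this gives
\[
\sum_{x\in\Z}|F(x+h)-F(x)|^2\le4\al^{-2cn}\,\#A\le Ct\al^{n-2cn}.
\]
Call $x$ \emph{defective} if $F(x)\ge1/(3G)$ and $F(x+h)=0$ for some such $h$. There are at most $CG^2Dt\al^{n-2cn}$ defective integers. For large $n$ we have $G\le C\al^{\gamma n}$. So the set of $y$ for which $t\al^ny$ is within $G$ of a defective integer has measure at most
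\[
CG^3D\al^{-2cn}\le C\al^{(5\gamma-2c)n}\le\al^{-\gamma n}.
\]
For any other $y\in I$, \eqref{eq:mass} provides an integer $x$ within $G$ of $t\al^ny$ with $F(x)\ge1/(3G)$, and this $x$ is not defective. Since $G+\al^{2\gamma n}\le D$, its residue class has the required property.
\end{proof}

\section{Remainders of every point}\label{sec:every}

We measure the density of the remainders by the continuous function
\[
g_n(\al,y):=\max_{z\in[0,1]}\ \min_{w\in\{0,1\}^n}|R_w(\al,y)-z|,
\]
and define the bad sets
\[
B_n(\al,r):=\{y\in I:g_n(\al,y)>r\}.
\]
Our goal is to show that they are empty for an exponentially small $r$.

The function $g_n(\al,\cdot)$ is $\al^n$-Lipschitz, and
\begin{equation}\label{eq:descent}
g_{k+n}(\al,y)\le g_n\big(\al,R_w(\al,y)\big)\qquad\text{for all }w\in\{0,1\}^k .
\end{equation}
Since every point of $I$ has an allowed digit, it follows that
\begin{equation}\label{eq:onestep}
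B_{n+1}(\al,r)\subset T_0^{-1}B_n(\al,r)\cup T_1^{-1}B_n(\al,r).
\end{equation}
Moreover, by Lemma \ref{lem:move} there is $c_1\in(0,1/2)$ such that
\begin{equation}\label{eq:stable}
g_n(\al,y)\le r\le1\ \text{ and }\ |\al'-\al|\le c_1r\al^{-n}
\quad\Longrightarrow\quad g_n(\al',y)\le2r .
\end{equation}

For $\theta\in(0,1)$, we say that $\al$ has \emph{property $P(\theta)$} if there is $\ep>0$ such that
\[
|B_n(\al,\al^{-\ep n})|\le\al^{-\theta n}\qquad\text{for all large }n .
\]
This inequality remains true if $\ep$ or $\theta$ is decreased.

\begin{lemma}\label{lem:start}
There is $\theta>0$ such that almost every $\al\in U$ has property $P(\theta)$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop:AP} with $H=1$, $t=\al^{\gamma n}$ and $a_j=\lfloor t\al^j\rfloor$. Let $y\in I$ lie outside the exceptional set, and let $z\in[0,1]$. For large $n$ we have $t+q\le\al^{2\gamma n}$, so some subset sum is within $q$ of $t\al^ny-tz$. The corresponding word satisfies $t|R_w(\al,y)-z|\le q+n$. Hence $g_n(\al,y)\le\al^{-\gamma n/2}$ for large $n$, and we may take $\theta=\gamma$.
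\end{proof}

To increase $\theta$ we use Bourgain's projection theorem \cite{Bourgain}, in the form given by the planar case of \cite[Theorem 1]{He}. Let $N_\de(X)$ be the least number of balls of radius $\de$ needed to cover $X$, and let $\pi_V$ be the orthogonal projection onto a line $V$.

\begin{theorem}[Bourgain]\label{thm:Bourgain}
For $a\in(0,2)$ and $\sigma>0$ there is $\ep_0>0$ such that the following holds for all small $\de>0$. Let $X$ be a subset of the unit disc, and let $\nu$ be a probability measure on the lines through the origin. Suppose that $N_\de(X)\ge\de^{-a+\ep_0}$, and that for all $\rho\ge\de$, all points $x$ and all lines $V$,
\[
N_\de\big(X\cap B(x,\rho)\big)\le\de^{-\ep_0}\rho^\sigma N_\de(X),\qquad
\nu\big(B(V,\rho)\big)\le\de^{-\ep_0}\rho^\sigma .
\]
Then $N_\de(\pi_VX)\ge\de^{-a/2-\ep_0}$ for a set of lines $V$ of $\nu$-measure at least $1-\de^{\ep_0}$.
\end{theorem}

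\begin{lemma}\label{lem:planar}
For each $\theta\in(0,1)$ there is $\chi\in(0,\theta)$ such that the following holds for all large $n$. Let $\al\in U$, $y\in I$, $\de=\al^{-n}$ and $W=W_n(\al,y)$. Suppose that $B\subset\R$ satisfies
\begin{equation}\label{eq:KT}
N_\de(B\cap J)\le\de^{-\chi}(|J|/\de)^{1-\theta}
\end{equation}
for all intervals $J$ with $\de\le|J|\le1$. Then the set
\[
X=\big\{(u,v)\in[-\tfrac12,\tfrac12]^2:R_w(\al,y)+v+us_w(\al,y)\in B\text{ for all }w\in W\big\}
\]
satisfies $N_\de(X)\le\de^{-2(1-\theta)+\chi}$.
\end{lemma}
\begin{proof}
Let $a=2(1-\theta)$ and $\sigma=\min\{a,1/\ell\}$. Take $\ep_0$ from Theorem \ref{thm:Bourgain}, and let $\chi<\min\{\theta,\ep_0/4\}$. Suppose that $N_\de(X)>\de^{-a+\chi}$.

By Proposition \ref{prop:tree} (ii), two of the slopes differ by at least a positive constant. The corresponding forms $v+us_w$ are bi-Lipschitz coordinates on the plane. Applying \eqref{eq:KT} to both, we get for $\de\le\rho\le1$
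\[
N_\de\big(X\cap B(x,\rho)\big)\le C\de^{-2\chi}(\rho/\de)^a\le C\de^{-3\chi}\rho^aN_\de(X).
\]
Let $\nu$ be the uniform measure on the lines spanned by $(s_w,1)$, $w\in W$. The slopes are bounded, so $\nu(B(V,\rho))\le C\rho^{1/\ell}$ for $\rho\ge\de$.

Thus Theorem \ref{thm:Bourgain} applies, and one of these lines satisfies $N_\de(\pi_VX)\ge\de^{-a/2-\ep_0}$. But the definition of $X$ and \eqref{eq:KT} give $N_\de(\pi_VX)\le C\de^{-a/2-\chi}$. This is a contradiction for large $n$.
\end{proof}

\begin{proposition}\label{prop:double}
For every $\theta\in(0,1)$, almost every $\al\in U$ has property $P(\theta)$.
\end{proposition}
\begin{proof}
Let $\theta$ now denote the supremum of the exponents for which the statement holds. It is positive by Lemma \ref{lem:start}. Suppose that $\theta<1$, and take $\chi$ from Lemma \ref{lem:planar}. Almost every point of $U$ belongs to one of the countably many sets
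\[
\mathcal G=\big\{\al\in U:|B_j(\al,\al^{-\ep j})|\le\al^{-(\theta-\chi/8)j}\text{ for all }j\ge j_1\big\},
\]
where $1/\ep,j_1\in\N$. Fix one of them. We shall prove that almost every $\al\in\mathcal G$ has property $P(\theta')$ for some fixed $\theta'>\theta$, which is a contradiction.

Let $\al_0\in\mathcal G$, let $n$ be large (uniformly in $\al_0$), and put
\[
\de=\al_0^{-n},\qquad r=\de^{\ep\chi/8}\ge\de^{\chi/8}.
\]

First, we verify \eqref{eq:KT} for the bad set at depth $n$. For $0\le j\le n$ we have
\begin{equation}\label{eq:allj}
|B_j(\al_0,r)|\le C\de^{-\chi/8}\al_0^{-\theta j}.
\end{equation}
This is trivial if $j<\chi n/8$. Otherwise $\al_0^{-\ep j}\le r$, and it follows from $\al_0\in\mathcal G$.

Let $\de\le|J|\le1$, and choose $0\le k\le n$ with $\al_0^{-k}\le|J|<\al_0^{1-k}$. Divide $J\cap I$ into $O(1)$ intervals of length at most $\eta'\al_0^{-k}$. For each piece take a word $w$ of length $k$ that is admissible for one of its points. The map $R_w(\al_0,\cdot)$ expands by $\al_0^k$ and sends the piece into $I$. By \eqref{eq:descent}, it sends the points of $B_n(\al_0,r)$ in that piece into $B_{n-k}(\al_0,r)$. So \eqref{eq:allj} yields
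\[
|B_n(\al_0,r)\cap J|\le C\de^{1-\chi/8}(|J|/\de)^{1-\theta}.
\]
Every point of $I$ within $r\de$ of $B_n(\al_0,2r)$ lies in $B_n(\al_0,r)$. Applying the last bound to $J$ and to its two neighbors of the same length, we obtain
\[
N_\de\big(B_n(\al_0,2r)\cap J\big)\le C\de^{-\chi/4}(|J|/\de)^{1-\theta}.
\]
Let $B$ be the $n\de$-neighborhood of $B_n(\al_0,2r)$. Passing to $B$ costs a factor of at most $Cn^2$, so $B$ satisfies \eqref{eq:KT}.

Next, we double the depth. Let
\[
\begin{gathered}
V=\{\al\in U:|\al-\al_0|\le c_1r\de\},\\
Z=\{(\al,y)\in V\times I:g_{2n}(\al,y)>4r\}.
\end{gathered}
\]
Cover $I$ by $O(1/(r\de))$ intervals of radius $c_1r\de$ with centers in $I$, and let $\bar y$ be one of the centers. Consider a point
\[
(\al,y)=(\al_0+u\de,\bar y+v\de)\in Z,\qquad|u|,|v|\le c_1r .
\]
For $w\in W_n(\al_0,\bar y)$, Lemma \ref{lem:move} gives
\[
z:=R_w(\al,y)=R_w(\al_0,\bar y)+v+us_w(\al_0,\bar y)+O(nr\de).
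\]
The point $z$ is within $O(r)$ of $I_0$, so $z\in I$. By \eqref{eq:descent} we have $g_n(\al,z)>4r$, and then $g_n(\al_0,z)>2r$ by \eqref{eq:stable}. Therefore
\[
R_w(\al_0,\bar y)+v+us_w(\al_0,\bar y)\in B\qquad\text{for all }w\in W_n(\al_0,\bar y).
\]
By Lemma \ref{lem:planar}, such pairs $(u,v)$ occupy an area of at most $C\de^{2\theta+\chi}$. Rescaling and summing over the centers, we get $|Z|\le Cr^{-1}\de^{1+2\theta+\chi}$. By Fubini's theorem and Markov's inequality,
\begin{equation}\label{eq:markov}
\big|\{\al\in V:|B_{2n}(\al,4r)|>\de^{2\theta+\chi/2}\}\big|
\le Cr^{-1}\de^{1+\chi/2}\le C\de^{\chi/4}\,r\de .
\end{equation}

Finally, consider the set
\[
\mathcal F_n=\big\{\al\in U:|B_{2n}(\al,\al^{-\ep\chi n/16})|>\al^{-(2\theta+\chi/4)n}\big\},
\]
which does not depend on $\al_0$. On $V$ the number $\al^{-n}$ is comparable to $\de$. So for large $n$, $\mathcal F_n\cap V$ is contained in the set in \eqref{eq:markov}. By Besicovitch's covering theorem, $\mathcal G$ can be covered with bounded overlap by intervals $[\al_0-c_1r\de,\al_0+c_1r\de]$ with $\al_0\in\mathcal G$. Hence
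\[
|\mathcal F_n\cap\mathcal G|\le C(\min U)^{-\chi n/4}.
\]
By the Borel--Cantelli lemma, almost every $\al\in\mathcal G$ lies in only finitely many $\mathcal F_n$. Odd depths are handled by \eqref{eq:onestep}. So such an $\al$ has property $P(\theta')$ for every $\theta'<\min\{1,\theta+\chi/8\}$.
\end{proof}

It remains to remove the last few bad points. For this we check that the branches of the tree do not collide.

\begin{lemma}\label{lem:sep}
For almost every $\al\in U$, all large $m$ and all $y\in I$, the remainders of distinct words in $W_m(\al,y)$ differ by more than $4^{-m}$.
\end{lemma}
\begin{proof}
For distinct $w,w'\in W_m(\al,y)$, the difference $R_w-R_{w'}$ is a polynomial $f$ in the ratio alone, of degree less than $m$ and with coefficients in $\{0,\pm1\}$. By \eqref{eq:slope} and Proposition \ref{prop:tree} (i), we have $|f'(\al)|\ge c_0/2$. A nonconstant such $f$ takes each value at most $m$ times, so
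\[
\big|\{\al\in U:|f(\al)|\le4^{-m},\ |f'(\al)|\ge c_0/2\}\big|\le Cm4^{-m}.
\]
There are $3^m$ polynomials, and $\sum m(3/4)^m<\infty$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proposition}\label{prop:dense}
For almost every $\al\in U$ there is $\ep\in(0,1)$ such that
\[
g_n(\al,y)\le\al^{-\ep n}\qquad\text{for all large }n\text{ and all }y\in I .
\]
\end{proposition}
\begin{proof}
Define $\tau\in(0,1)$ by $4^\tau=\min U$. By Proposition \ref{prop:double} and Lemma \ref{lem:sep}, we may assume that $\al$ has property $P(1-\tau/(3\ell))$, with some $\ep\le\tau/(3\ell)$, and satisfies the conclusion of Lemma \ref{lem:sep}. Let $n$ be large, $m=\lfloor\tau n\rfloor$ and $r=\al^{-\ep n}$.

Suppose that $y\in B_{n+m}(\al,2r)$. By \eqref{eq:descent}, the remainders of all words in $W_m(\al,y)$ lie in $B_n(\al,2r)$. They are separated by more than $4^{-m}\ge\al^{-n}$. Each of them is an endpoint of an interval of length $r\al^{-n}$ contained in $B_n(\al,r)$. Therefore
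\[
|B_n(\al,r)|\ge2^{\lfloor m/\ell\rfloor}r\al^{-n}\ge\tfrac14\,\al^{-n+2\tau n/(3\ell)},
\]
which contradicts $P(1-\tau/(3\ell))$ for large $n$.

So $B_{n+m}(\al,2r)$ is empty. By \eqref{eq:onestep}, $B_N(\al,2r)$ is empty for all $N\ge2n$. Taking $n=\lfloor N/2\rfloor$ proves the proposition with $\ep/3$ in place of $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Let $\al$ and $\ep$ be as in Proposition \ref{prop:dense}.

(i) Since $L>\al\eta$, every large real $x$ has the form $\al^ny$ with $y\in I$. Taking $z=0$ in the definition of $g_n$, we find a sum of distinct powers of $\al$ within $\al^{-\ep n}\le(M/x)^\ep$ of $x$. Apply this to $x=(x_k+x_{k+1})/2$.

(ii) From any $y\in(0,M)$, a string of zeros or a string of ones leads into $I$. So the remainders of $y$ are dense in $[0,1]$. Let $w$ be any word. For large $j$, the set $\{z:R_{0^jw}(\al,z)\in(0,M)\}$ is a nonempty open subinterval of $(0,1)$. Hence some word ending in $w$ takes $y$ to a remainder in $(0,M)$. Repeating this for all words $w$ in turn gives an infinite sequence containing every word. Its remainders stay bounded, so it is an expansion of $y$.
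\end{proof}

\section{Completeness of integer sequences}\label{sec:complete}

Replacing $t\al^j$ by $a_j$ changes a sum of $k$ terms by $O(k)$. We absorb this error in an exponentially long run of consecutive subset sums.

\begin{proposition}\label{prop:complete}
Let $\al\in U$ satisfy the conclusions of Proposition \ref{prop:dense} and of Proposition \ref{prop:AP} for all $H\in\N$. Let $t>0$, and let $(a_j)$ be nonnegative integers with $|a_j-t\al^j|\le H$. If $\Sigma(a_j)$ meets every residue class modulo the number $q$ of Proposition \ref{prop:AP}, then $(a_j)$ is complete.
\end{proposition}
\begin{proof}
First, we construct the run. Choose $j_0$ such that $t\al^{j_0}\ge1$ and $\Sigma(a_0,\ldots,a_{j_0-1})$ meets every class modulo $q$. Choose $j_1$ with $\al^{j_1}\ge M$. For large $n$ put $n'=n-j_0-j_1$, and apply Proposition \ref{prop:AP} to the terms $a_{j_0},\ldots,a_{j_0+n'-1}$, with $t\al^{j_0}$ in place of $t$. Their subset sums contain all members of one residue class within distance $\al^{2\gamma n'}$ of some point $p_n\in[0,t\al^n]$. Using the first $j_0$ terms to adjust the residue, we find that for all large $n$,
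\begin{equation}\label{eq:run}
\Z\cap[p_n-\al^{\gamma n},p_n+\al^{\gamma n}]\subset\Sigma(a_0,\ldots,a_{n-1}).
\end{equation}

Next, let $x$ be a large integer, and write $x=t\al^ky$ with $y\in I$. Let $\ep$ be as in Proposition \ref{prop:dense}, and put $n=\lfloor\ep k/3\rfloor$ and $N=k-n\ge2k/3$. There is $w\in\{0,1\}^N$ with
\[
\Big|R_w(\al,y)-\frac{p_n}{t\al^n}\Big|\le\al^{-\ep N}.
\]
Multiplying by $t\al^n$, we obtain for large $k$
\[
\Big|x-\sum_{i=1}^Nw_ia_{k-i}-p_n\Big|\le t\al^{-\ep k/3}+Hk\le\al^{\gamma n}.
\]
The terms used here have indices in $[n,k)$. By \eqref{eq:run}, the remaining integer $x-\sum w_ia_{k-i}$ is a sum of distinct terms with indices below $n$. Hence $x\in\Sigma(a_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Cover $(1,\varphi)$ by countably many intervals $U$, and let $E$ be the union of the null sets excluded in Proposition \ref{prop:complete}. Both conditions in the theorem are clearly necessary. Sufficiency in (i) is Proposition \ref{prop:complete}.

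For (ii), suppose that no prime divides all but finitely many terms. Then for each modulus $q$, the residues taken infinitely often by $(a_n)$ generate $\Z/q\Z$. So the subset sums of any tail meet every class modulo $q$, and (i) applies to that tail.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graham}]
Let $p$ be a prime. By the metric theorems of Koksma and Weyl \cite[Chapter 1, Section 4]{KN}, the sequence $(t\al^n/p)$ is uniformly distributed modulo $1$ for almost every $\al>1$ when $t$ is fixed, and for almost every $t$ when $\al$ is fixed. In either case, $p\nmid\lfloor t\al^n\rfloor$ for infinitely many $n$. There are countably many primes, so Theorem \ref{thm:complete} (ii) applies.
\end{proof}

\section{Some questions}\label{sec:question}

We close with three problems that our method leaves open.

\begin{question}
Can the set $E$ in Theorem \ref{thm:complete} be taken to have Hausdorff dimension zero? Can it be taken to consist of algebraic numbers?
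\end{question}

A prime $p$ divides $\lfloor t\al^n\rfloor$ exactly when the fractional part of $t\al^n/p$ is less than $1/p$. So, by Theorem \ref{thm:complete}, a positive answer to the following metric form of Mahler's $Z$-number problem would give completeness of $(\lfloor t\al^n\rfloor)$ for almost every $\al$ and all $t$ simultaneously.

\begin{question}
Is it true for almost every $\al\in(1,\varphi)$ that there is no $\xi>0$ for which all fractional parts of $\xi\al^n$ are less than $1/2$?
\end{question}

\begin{question}
Does Theorem \ref{thm:gaps} hold for $\al=3/2$?
\end{question}

\end{document}
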